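\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\M}[2]{\overline{\mathcal M}_{#1,#2}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator*{\Res}{Res}

\title[Givental--type reconstruction in all genera]{Givental--type reconstruction in all genera for an elliptic curve and its quotients}
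\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Basalaev and Priddis expressed the genus zero Gromov--Witten potential of $\PP^1_{4,4,2}$ as a limit of an explicit Givental transform of $32$ copies of the theory of a point. We give Givental--type reconstructions in all genera, on the level of cycles, for the elliptic curve and for all four of its orbifold quotients. For the quotients the $R$-matrix is written in closed form, no limit is taken, and the number of points is the only possible one. The theory of the elliptic curve is nowhere semisimple. We obtain it by acting on $N$ points with an explicit $R$-matrix built from Eisenstein series, and putting $N=0$ in the resulting polynomial. On the way we show that Witten's $r$-spin class at $r=1$ gives the top-degree part of the double ramification cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
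\tableofcontents

\section{Introduction}

The Gromov--Witten classes of an orbifold curve $\cX$ are multilinear maps
\[
\Lambda^\cX_{g,n}\colon H^{\otimes n}\to H^*(\M gn)[[q]],\qquad H=H^*_{orb}(\cX),
\]
which form a cohomological field theory (CohFT). The simplest CohFTs are the products $\omega$ of finitely many rescaled copies of the theory of a point. A \emph{Givental--type reconstruction} is a formula that obtains $\Lambda^\cX$ from such a product by the action of an explicit element $R$ of Givental's group \cite{G}.

We look for such formulae when $\cX$ is an elliptic curve $\cE$ or one of the quotients $\PP^1_{2,2,2,2}$, $\PP^1_{3,3,3}$, $\PP^1_{4,4,2}$, $\PP^1_{6,3,2}$. These are all the effective compact orbifold curves with $c_1=0$. None of them has semisimple small quantum cohomology.

\subsection*{Elliptic orbifolds}
Basalaev and Priddis \cite{BP} gave a formula of the form
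\[
\mathcal F_0^{\PP^1_{4,4,2}}=\lim_{\lambda\to0}\operatorname{res}_\hbar\ln\big(\hat S^{-1}\cdot\hat R_{GW}\cdot\mathcal Z^{un}\big)
\]
with $R_{GW}$ in closed form. It concerns genus zero only. The partition function $\mathcal Z^{un}$ consists of $32$ points, although $\dim H=9$, and $\hat S$ includes an analytic continuation from the Landau--Ginzburg point.

In higher genus, mirror symmetry and quasi-modularity for the elliptic orbifolds are known by \cite{KS,MR,MRS,SZ}. In particular, Milanov, Ruan and Shen \cite{MRS} work with cycles. They apply Teleman's theorem \cite{T} at a generic point of the Frobenius manifold, where the $R$-matrix is defined by a recursion.

\subsection*{The elliptic curve}
The Frobenius manifold of $\cE$ has no semisimple points, so Teleman's theorem does not apply anywhere. The numerical invariants were determined by Okounkov and Pandharipande \cite{OkP}; see also \cite{Bu}. Janda \cite{J} proved that the classes $\Lambda^\cE_{g,n}$ are tautological. Oberdieck and Pixton \cite{OP} wrote them as infinite sums of products of double ramification cycles and proved their quasi-modularity. They also showed that the dependence on the Eisenstein series of weight two is an $R$-action.

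\medskip
\noindent{\bf In this paper} we give a Givental--type reconstruction for all five curves, in all genera and on the level of cycles.

For each elliptic orbifold we write down a product $\omega$ of $\dim H$ points, an isomorphism $\iota$ from $H$ to its state space, and a matrix $R$, such that
\begin{equation}\label{e:main}
\Lambda^\cX_{g,n}(\gamma_1,\dots,\gamma_n)=\big[(R\cdot\omega)_{g,n}(\iota\gamma_1,\dots,\iota\gamma_n)\big]_{g-1+\sum\deg\gamma_i}
\end{equation}
for all homogeneous $\gamma_i$ (Theorems~\ref{t:three} and~\ref{t:four}). Here $[\,\cdot\,]_d$ is the part of complex degree $d$. The right-hand side is a finite sum, and it accounts for stable maps of all degrees at once.

In such a formula the number of points has to be the Euler characteristic of $H$ (Remark~\ref{r:number}), which for $\cE$ is zero. We give a matrix $R_{N,\lambda}$, acting on a product $\omega_\lambda$ of $N$ points, such that
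\begin{equation}\label{e:mainE}
\Lambda^\cE_{g,n}(P,\dots,P)=\Big(\lim_{\lambda\to0}\big[(R_{N,\lambda}\cdot\omega_\lambda)_{g,n}(y^{N-1},\dots,y^{N-1})\big]_{g-1+n}\Big)\Big|_{N=0}.
\end{equation}
Here $P$ is the class of a point, $y^{N-1}$ is a basis vector, and the expression in parentheses is a polynomial in $N$ for large $N$ (Theorem~\ref{t:E}). All other insertions are recovered from this case. Equivalently, $\Lambda^\cE$ is the value at $r=1$ of an explicit Givental transform of Witten's $r$-spin class $W^r$.

The main step towards \eqref{e:mainE} is an identity of independent interest (Theorem~\ref{t:DR}):
\[
(-1)^g\!\!\sum_{k_1+\dots+k_m=2g}\!\! W^r_{g,m+1}(k_1,\dots,k_m,r-2)\big|_{r=1}\prod_i\frac{a_i^{k_i}}{k_i!}
=\DR^{top}_g\Big(a_1,\dots,a_m,-\sum a_i\Big).
\]
The right-hand side is the part of degree $2g$ in the $a_i$ of the double ramification cycle.

Several ideas are borrowed. Recovering a non-semisimple theory as the top-degree part of a shifted theory is the method of Pandharipande, Pixton and Zvonkine \cite{PPZ1,PPZ2}. They also found the $r$-spin $R$-matrix that we use, proved polynomiality in $r$ for fixed insertions, and conjectured with Janda an interpretation of the value at $r=0$. Constant terms of sums over weightings are treated as in \cite{JPPZ}. Putting the number of copies equal to zero resembles the replica method of \cite{BH}. Our proof of \eqref{e:mainE} uses the degeneration formula and the quasi-modularity theorem of \cite{OP}.

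\subsection*{Organization of the paper}
Section~\ref{s:cohft} fixes the notation for Givental's action. Sections~\ref{s:three} and~\ref{s:four} prove \eqref{e:main}. In Section~\ref{s:spin} we study how $r$-spin theory depends on $r$, and in Section~\ref{s:DR} we evaluate it at $r=1$. Section~\ref{s:E} proves \eqref{e:mainE}. Appendix~\ref{s:app} contains examples in genus one.

\section{Cohomological field theories and Givental's action}\label{s:cohft}

All degrees are complex degrees. We write $P\in H$ for the class of a point of the coarse curve, and we weight maps of degree $d$ to the coarse curve by $q^d$. Since $c_1(\cX)=0$, the class $\Lambda^\cX_{g,n}(\gamma_1,\dots,\gamma_n)$ has degree $g-1+\sum\deg\gamma_i$. For the orbifolds we take coefficients in an algebraic closure $K$ of $\CC((q))$. As an abstract field, $K$ is isomorphic to $\CC$.

\subsection{Givental's action}
Let $S$ be a finite set and let $\Delta_s$, $s\in S$, be non-zero scalars. The \emph{product of $|S|$ points} with weights $\Delta_s$ is the CohFT $\omega$ with basis $\epsilon_s$ and unit $\one=\sum\epsilon_s$ in which
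\[
\omega_{g,n}(\epsilon_s,\dots,\epsilon_s)=\Delta_s^{g-1}
\]
and mixed insertions give zero. Its pairing satisfies $\eta(\epsilon_s,\epsilon_s)=\Delta_s^{-1}$.

Let $\Omega$ be a CohFT with unit, and let $R(z)=1+O(z)$ satisfy $R(z)R^*(-z)=1$. We use the left action of \cite[Section~2]{PPZ1}. The class $(R\cdot\Omega)_{g,n}$ is a sum over stable graphs $\Gamma$, weighted by $1/|\Aut\Gamma|$, of push-forwards under the gluing maps $\xi_\Gamma$. One places $\Omega$ at the vertices, $R^{-1}(\psi)$ at the legs, and
\[
\frac{\eta^{-1}-\big(R^{-1}(\psi)\otimes R^{-1}(\psi')\big)\eta^{-1}}{\psi+\psi'}
\]
at the edges. Each vertex also receives any number $k$ of extra legs $\psi(\one-R^{-1}(\psi)\one)$, which are weighted by $1/k!$ and forgotten.

\begin{remark}\label{r:number}
The degree zero part of $(R\cdot\omega)_{1,1}(\one)$ is $|S|$, and neither shifts nor limits change it. On the other hand, $\Lambda^\cX_{1,1}(\one)$ is the Euler characteristic of $H$. So a reconstruction of $\PP^1_{4,4,2}$ that preserves the unit and holds in genus one must use $9$ points. For $\cE$ there is no such reconstruction from a fixed positive number of points.
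\end{remark}

\subsection{The $R$-matrix of a shifted theory}
Let $\cX$ be an elliptic orbifold and let $\tau\in H$ be a combination of classes of degree less than $1$. The shifted theory
\[
\Lambda^\tau_{g,n}(\gamma_1,\dots,\gamma_n)=\sum_{k\ge0}\frac1{k!}\pi_*\Lambda^\cX_{g,n+k}(\gamma_1,\dots,\gamma_n,\tau,\dots,\tau)
\]
is a finite sum, because each insertion of $\tau$ lowers the degree. Denote its product by $\bullet$. Put $\mu=\deg-\frac12$, and let $\xi=(1-\deg)\tau$ be the Euler vector at $\tau$.

\begin{theorem}[{\cite{T}; see \cite[Section~3]{PPZ1}}]\label{t:Tel}
Suppose that $\bullet$ is semisimple, with idempotents $\epsilon_s$, and write $\xi=\sum u_s\epsilon_s$. Then $\Lambda^\tau=R\cdot\omega$, where $\omega$ has weights $\Delta_s=\eta(\one,\epsilon_s)^{-1}$ and $R^{-1}(z)\alpha=\sum_sA_s(\alpha)\epsilon_s$ is the unique solution with $R(0)=1$ of
\begin{equation}\label{e:R}
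A_s(\xi\bullet\alpha)=(z^2\partial_z+u_s)A_s(\alpha)-zA_s(\mu\alpha),\qquad\alpha\in H.
\end{equation}
\end{theorem}

Equation \eqref{e:R} is the usual recursion $[R_{m+1},\xi\bullet]=(m+\mu)R_m$. Uniqueness does not require the $u_s$ to be distinct, since $\mu=[R_1,\xi\bullet]$ has zero diagonal blocks with respect to the eigenspaces of $\xi\bullet$.

\begin{lemma}\label{l:top}
In the situation of Theorem~\ref{t:Tel}, let $\iota\colon H\to H$ be a linear map such that $\iota-1$ strictly lowers degrees. Then \eqref{e:main} holds.
\end{lemma}

\begin{proof}
The difference $\Lambda^\tau_{g,n}(\iota\gamma_1,\dots,\iota\gamma_n)-\Lambda^\cX_{g,n}(\gamma_1,\dots,\gamma_n)$ has only components of degree less than $g-1+\sum\deg\gamma_i$.
\end{proof}

\subsection{Stationary phase}
Let $s$ be a non-degenerate critical point of a function $f$ of $n$ variables, with Hessian determinant $h_s$. Define $L_s(\varphi;z)=\varphi(s)+O(z)$ by the formal Gaussian expansion at $s$:
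\[
\int\varphi\,e^{-f/z}dx\sim(2\pi z)^{n/2}h_s^{-1/2}e^{-f(s)/z}L_s(\varphi;z).
\]
This is an algebraic operation, and $L_s$ vanishes on the images of the operators $\partial_if-z\partial_i$. Our formulae use one family of coefficients:
\begin{equation}\label{e:p}
p_m(\gamma,\alpha):=(2m-1)!!\,[h^{2m}]\,(1+h)^{\alpha-1}\left(2\,\frac{(1+h)^\gamma-1-\gamma h}{\gamma(\gamma-1)h^2}\right)^{-m-1/2}.
\end{equation}
These are polynomials in $\gamma$ and $\alpha$, with leading term $\alpha^{2m}/(2^mm!)$ in $\alpha$. Up to normalization they are the polynomials $P_m$ of \cite{PPZ2}.

If $y_0\ne0$ is a critical point of $f(y)=Ay^\gamma-By$ and $C=(\gamma-1)By_0$, then
\begin{equation}\label{e:one}
\int y^\alpha e^{-f/z}\frac{dy}y\sim\sqrt{\frac{2\pi z}C}\;e^{-f(y_0)/z}\,y_0^\alpha\sum_{m\ge0}p_m(\gamma,\alpha)\Big(\frac zC\Big)^m.
\end{equation}
To see this, substitute $y=y_0(1+h)$ and $f-f(y_0)=C\zeta^2/2$, and compute the coefficients of $\zeta^{2m}d\zeta$ by Lagrange inversion.

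\section{The $R$-matrix of $\PP^1_{3,3,3}$, $\PP^1_{4,4,2}$ and $\PP^1_{6,3,2}$}\label{s:three}

Let $(a_1,a_2,a_3)=(a,b,c)$ be $(3,3,3)$, $(4,4,2)$ or $(6,3,2)$, and let $\cX=\PP^1_{a,b,c}$. The space $H$ has the basis $\one$, $P$, $\one_{i,j}$, where $\one_{i,j}$ is the twisted sector of age $j/a_i$ at the $i$-th orbifold point, $0<j<a_i$. For $\nu\in[0,1)^3$ put $\one_\nu=\one$ if $\nu=0$, put $\one_\nu=\one_{i,j}$ if $\nu_i=j/a_i$ is the only non-zero entry, and put $\one_\nu=0$ if at least two entries are non-zero.

For $m\in\ZZ^3$ let $|m|=\sum m_i/a_i$, and let $\nu(m,d)$ be the triple of fractional parts of $(m_i-d)/a_i$. Define the series $F$, and a new variable $Q=q+O(q^2)$, by
\[
F=\sum_{a|d}\frac{d!\,Q^d}{\prod_i(d/a_i)!},\qquad
\log\frac qQ=\frac1F\sum_{a|d}\frac{d!\,Q^d}{\prod_i(d/a_i)!}\Big(\mathsf h_d-\sum_i\frac{\mathsf h_{d/a_i}}{a_i}\Big),
\]
where $d\ge0$ and $\mathsf h_d=\sum_{k=1}^d1/k$. Put $\varrho=a\,b^{a/b}c^{a/c}Q^a$, which equals $27Q^3$, $64Q^4$ or $432Q^6$. We attach polynomials in $x_1,x_2,x_3,z$ to a basis of $H$:
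\begin{equation}\label{e:basis}
\begin{aligned}
\one&\longmapsto1,\\
\frac1F\sum_{d\ge0}d!\,Q^d\prod_i\frac{\Gamma(1-\nu_i(m,d))}{\Gamma(1+\frac{d-m_i}{a_i})}\,\one_{\nu(m,d)}&\longmapsto x^m\qquad(x^m=x_i^j,\ 0<j<a_i),\\
\frac{P}{(1-\varrho)F^2}&\longmapsto\frac{x_1x_2x_3}Q+z\Big(1+\frac{Q\partial_QF}F\Big).
\end{aligned}
\end{equation}
The class in the second line is $\one_{i,j}+O(Q)$. Denote the resulting linear map by $\gamma\mapsto\varphi_\gamma$.

Let $S=S'\sqcup S''$ be the critical set of
\[
f=x_1^a+x_2^b+x_3^c-x_1x_2x_3/Q-c\,x_3.
\]
The set $S'$ consists of the points $(0,0,s_3)$ with $s_3^{c-1}=1$. The set $S''$ consists of the points with
\[
a s_1^a=b s_2^b=\frac{s_1s_2s_3}Q=c\,\sigma s_3^c=:M,\qquad s_3^{c-1}=\frac1{1-\sigma},\qquad\sigma^{a/c}=\frac1\varrho.
\]
Put $Z=z/(c(c-1)s_3)$. For $s\in S'$ define $\Delta_s=c(c-1)F^2s_3$ and
\begin{equation}\label{e:axis}
L_s(x^m;z)=\sum_{\substack{d,k,l,j\ge0\\ d=m_1+ak=m_2+bl}}\frac{d!\,Q^d}{k!\,l!}(-z)^{d-k-l}s_3^{m_3-d}\,p_j(c,m_3-d)Z^j.
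\end{equation}
For $s\in S''$ define $\Delta_s=-ab(c-1)F^2s_3$ and
\begin{multline}\label{e:torus}
L_s(x^m;z)=s^m\sum_{k,l,j\ge0}p_k(a,m_1+1)\,p_l\Big(1+\frac bc,\ m_2+\frac{m_1-m_2}a+\frac12-k\Big)\\
\times p_j\big(c,\,c(|m|-k-l)\big)\Big(\frac z{(a-1)M}\Big)^k\Big(\frac{c^2z}{(b+c)M}\Big)^lZ^j.
\end{multline}
We extend $L_s$ linearly over $K[z]$.

\begin{theorem}\label{t:three}
The set $S$ has $\dim H$ elements. Let $\omega$ be the product of points with weights $\Delta_s$, and define $\iota$ and $R$ by
\[
\iota\gamma=\sum_{s\in S}L_s(\varphi_\gamma;0)\,\epsilon_s,\qquad R^{-1}(z)\,\iota\gamma=\sum_{s\in S}L_s(\varphi_\gamma;z)\,\epsilon_s.
\]
Then $\iota$ is invertible, $R$ lies in Givental's group, and \eqref{e:main} holds whenever $2g-2+n>0$.
\end{theorem}

\subsection{The expansions}
\begin{lemma}\label{l:exp}
The critical points of $f$ are non-degenerate, and $\Delta_s=-Q^2F^2h_s$. The series \eqref{e:axis} and \eqref{e:torus} are the stationary phase expansions at these points.
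\end{lemma}

\begin{proof}
Let $s\in S'$. Then $h_s=-c(c-1)s_3/Q^2$. Expand $e^{-(x_1^a+x_2^b)/z}$ and integrate over $x_1,x_2$ against $e^{x_1x_2x_3/Qz}$. The normalization of this Gaussian is proportional to $1/x_3$. Its only non-zero moments are $\br{x_1^dx_2^d}=d!(-Qz/x_3)^d$. The remaining integral over $x_3$ is \eqref{e:one}, and we get \eqref{e:axis}.

For $s\in S''$ we apply \eqref{e:one} three times. At each stage $M$ denotes the current value of $x_1x_2x_3/Q$.

In $x_1$ we have $\gamma=a$, $\alpha=m_1+1$ and $C_1=(a-1)M$. The critical point is given by $ax_1^a=M$, and the critical value is $-(1-1/a)M$. The $k$-th term is proportional to $x_1^{m_1+1}M^{-k-1/2}$.

Next we use $M$ as the variable in place of $x_2$. For fixed $x_3$ we have $x_1\propto M^{1/a}$ and $x_2\propto M^{1-1/a}$. The phase $x_2^b-(1-1/a)M$ has $\gamma=b(1-1/a)=1+b/c$ and $C_2=(b+c)M/c^2$. The exponent is $\alpha=\frac{m_1+1}a+(m_2+1)(1-\frac1a)-k-\frac12$. At the critical point $bx_2^b=M=c\sigma x_3^c$, and the critical value is $-M/c$.

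The last phase is $(1-\sigma)x_3^c-cx_3$, so $\gamma=c$ and $C_3=c(c-1)s_3$. The term with indices $k,l$ is proportional to
\[
x_1^{m_1+1}x_2^{m_2+1}x_3^{m_3+1}M^{-k-l-1}\propto x_3^{c(|m|-k-l)}.
\]
This gives \eqref{e:torus}. Finally,
\[
h_s=C_1C_2C_3\,(1-1/a)^{-2}(s_1s_2s_3)^{-2}=ab(c-1)s_3/Q^2.\qedhere
\]
\end{proof}

\subsection{Mirror symmetry}
The orbifold $\cX$ is a general line in the toric orbifold obtained from $\PP^2$ by taking roots of orders $a_i$ along the coordinate lines. It is cut out by the pull-back of $\cO(1)$, which is convex. Put
\[
I_m=Q^{P/z}\sum_{d\ge0}Q^d\prod_{k=1}^d(P+kz)\prod_{i=1}^3\frac{\prod_{\beta\le0}(P/a_i+\beta z)}{\prod_{\beta\le(d-m_i)/a_i}(P/a_i+\beta z)}\,\one_{\nu(m,d)}.
\]
In the $i$-th factor $\beta$ runs over $(d-m_i)/a_i+\ZZ$, and $P^2=P\one_{i,j}=0$. The series $I_m$ is homogeneous of degree $|m|$ if $\deg z=1$ and $\deg Q=0$. Give $t_i$ the degree $1-1/a_i$ and define $\tau(t)$ by
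\[
I(t):=\sum_{m\in\ZZ_{\ge0}^3}\frac{t^m\,I_m}{m!\,z^{m_1+m_2+m_3}}=F\Big(\one+\frac{P\log q+\tau(t)}z+O(z^{-2})\Big).
\]
By homogeneity $\tau(t)$ is a polynomial in $t$ with values in classes of degree less than $1$, and $\tau(0)=0$. The mirror theorem \cite[Section~5]{CCIT} states that
\[
I(t)=F\cdot\mathsf S(\one)
\]
at the point $P\log q+\tau(t)$. Here $\mathsf S=1+O(1/z)$ is the standard genus zero solution of $z\partial_\alpha\mathsf S(\beta)=\mathsf S(\alpha\bullet\beta)$. With $X_i=\partial\tau/\partial t_i$ it follows that
\[
(z\partial_t)^mI(t)=\mathsf S(\Phi_m),\qquad\Phi_m(t,z):=\prod_i(z\partial_{t_i}+X_i\bullet)^{m_i}(F\one).
\]
The element $\Phi_m\in H[t,z]$ is homogeneous of degree $|m|$.

From now on $t_1=t_2=0$ and $t_3=t$. Put $f_t=\sum x_i^{a_i}-x_1x_2x_3/Q+tx_3$, so that $f=f_{-c}$. Consider the graded $K[t,z]$-module
\[
\cB=K[x,t,z]\Big/\sum_i(\partial_if_t-z\partial_i)K[x,t,z].
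\]

\begin{lemma}\label{l:Phi}
The assignment $x^m\mapsto\Phi_m(t,-z)/F$ defines a graded isomorphism $\Phi\colon\cB\to H[t,z]$. Modulo $z$ it is a ring isomorphism $\Jac(f_t)\to(H[t],\bullet)$. For homogeneous $\gamma\in H$, the element $\Phi(\varphi_\gamma)$ is independent of $z$ and equals $\gamma$ plus classes of lower degree.
\end{lemma}

\begin{proof}
Let $D=zQ\partial_Q$ and let $e_i$ be the standard basis of $\ZZ^3$. Suppose that $m_i\ge-1$ and that the other two entries of $m$ are non-negative. Termwise comparison gives
\[
a_iI_{m+a_ie_i}=(D-m_iz)I_m,\qquad I_{m+(1,1,1)}=Q(D+z)I_m.
\]
In the second identity the term $d=0$ on the left vanishes, because at least two of the three indices contribute a factor $P$ or a non-zero entry of $\nu$. Hence the map $x^m\mapsto I_m$ kills $(\partial_if_0+z\partial_i)x^{m+e_i}$. Multiply by $e^{tx_3/z}$ and change the sign of $z$ to see that $\Phi$ is well defined. Modulo $z$ it is the ring homomorphism $x_i\mapsto X_i$.

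Now let $t=0$. For $0<|m|<1$ the series $I_m$ is a twisted class independent of $z$. So $\Phi_m=I_m$, and $I_m/F$ is the class in \eqref{e:basis}. From $I_{(1,1,1)}=Q(D+z)(F\,\mathsf S(\one))$ we get
\[
\Phi(x_1x_2x_3/Q)=(Q\partial_Q\log q)\,P-z(1+Q\partial_QF/F)\one.
\]
The components $F$ and $F\log q$ of $I_0$ solve the hypergeometric equation with parameters $(\frac1a,1-\frac1a;1)$ in the variable $\varrho$. Its Wronskian gives $Q\partial_Q\log q=1/((1-\varrho)F^2)$. Thus $\Phi(\varphi_\gamma)=\gamma$ at $t=0$. The last claim follows by homogeneity, since $\deg\gamma\le1$ and $\deg t>0$.

In particular $\Phi$ is onto. Since $\varrho\ne1$, the polynomial $f_0$ has an isolated singularity, of Milnor number $\prod(a_i-1)=\dim H$. By the graded Nakayama lemma $\cB$ is generated by $\dim H$ elements. So $\Phi$ is an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{t:three}}
By Lemmas~\ref{l:exp} and~\ref{l:Phi}, the product $\bullet$ is semisimple at $t=-c$, and its idempotents are indexed by $S$. Under this identification $\iota\gamma=\Phi(\varphi_\gamma)$, so $\iota$ is invertible and Lemma~\ref{l:top} applies. It remains to identify the weights and the $R$-matrix of Theorem~\ref{t:Tel}.

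The functional $\eta(\one,\Phi(\cdot))$ and the residue $\varphi\mapsto\sum_s\varphi(s)/h_s$ are $K[t]$-linear maps $\Jac(f_t)\to K[t]$ of degree $-1$. This module has a basis consisting of $M=x_1x_2x_3/Q$ and elements of degree less than $1$. So the two functionals are proportional, and we can compare them on $M$ at $t=0$. The first gives $1/((1-\varrho)F^2)$. In $\Jac(f_0)$ the Hessian equals
\[
\dim H\cdot\Big(\prod_ia_ix_i^{a_i-2}-\frac M{Q^2}\Big)=-\dim H\cdot\frac{(1-\varrho)M}{Q^2},
\]
and its residue is $\dim H$. So the second gives $-Q^2/(1-\varrho)$. Therefore $\eta(\one,\epsilon_s)^{-1}=-Q^2F^2h_s=\Delta_s$.

Let $t$ vary, and put $u_s=f_t(s)$ and $A_s=L_s\circ\Phi^{-1}$. The map $\Phi$ intertwines $x_3-z\partial_t$ with $X_3\bullet-z\partial_t$. Hence for $\alpha\in H$
\[
-z\partial_t\big(h_s^{-1/2}e^{-u_s/z}A_s(\alpha)\big)=h_s^{-1/2}e^{-u_s/z}A_s(X_3\bullet\alpha).
\]
Multiply this by $(1-1/c)t$ and use homogeneity. We have $(1-1/c)tX_3=\xi$. The operator $(1-1/c)t\partial_t$ fixes $u_s$ and $h_s$, and it acts on $A_s(\alpha)$ as $\deg\alpha-z\partial_z$. The result is \eqref{e:R}. At $z=0$ the $A_s$ are the coordinates in the basis of idempotents. Since $A_s(\iota\gamma)=L_s(\varphi_\gamma;z)$, the theorem follows.\qed

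\section{The $R$-matrix of $\PP^1_{2,2,2,2}$}\label{s:four}

Let $\one_1,\dots,\one_4$ be the twisted sectors, with coordinates $t_1,\dots,t_4$. In this section a prime denotes $q\partial_q$. By \cite[Theorem~2.1]{ST} the genus zero potential is
\[
\tfrac12t_0^2\log q+\tfrac14t_0\sum t_i^2+f_0\,t_1t_2t_3t_4+\tfrac14f_1\sum t_i^4+\tfrac16f_2\sum_{i<j}t_i^2t_j^2.
\]
Here $f_0$, $f_1$, $f_2$ are the parts of $-\frac1{24}+\sum_{n\ge1}\sigma_1(n)q^n$ whose exponents are odd, divisible by $4$, and congruent to $2$ modulo $4$, respectively. Put
\[
\vartheta_2=\sum_{k\in\ZZ}q^{2(k+1/2)^2},\quad\vartheta_3=\sum_{k\in\ZZ}q^{2k^2},\quad\vartheta_4=\sum_{k\in\ZZ}(-1)^kq^{2k^2},\quad u_j=-\frac{\vartheta_j'}{2\vartheta_j},
\]
and write $\chi(x)=\prod_j(x-u_j)=x^3-e_1x^2+e_2x-e_3$. For a polynomial $\varphi(x)$ define
\[
\br{\varphi}_j=\sum_{k\ge0}(2k-1)!!\Big(\frac z2\Big)^k\,[h^k]\ \varphi(u_j+h)\prod_{i\ne j}\Big(1+\frac h{u_j-u_i}\Big)^{-1/2}.
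\]
Let $S$ consist of $2$, $3$ and the four triples of signs $\delta=(\delta_2,\delta_3,\delta_4)$ with product $1$. Write $\epsilon_4=\sum_\delta\epsilon_\delta$.

\begin{theorem}\label{t:four}
Let $\omega$ have weights $\Delta_j=8\prod_{i\ne j}(u_j-u_i)$ for $j=2,3$ and $\Delta_\delta=32f_0^2$. Define $\iota=A(0)$ and $R^{-1}(z)\iota=A(z)$, where
\begin{gather*}
A\one=\sum_{j=2}^4\br1_j\epsilon_j,\qquad A\one_1=\sum_{j=2}^4\br{2x}_j\epsilon_j,\qquad A\one_i=2f_0\sum_\delta\delta_i\epsilon_\delta\quad(i=2,3,4),\\
AP=\sum_{j=2}^4\br{8x^2-8e_1x+4e_2-4zx}_j\,\epsilon_j.
\end{gather*}
Then \eqref{e:main} holds for $\PP^1_{2,2,2,2}$ whenever $2g-2+n>0$.
\end{theorem}

\begin{proof}
We shift by $\tau=\one_1$, so that $\xi=\one_1/2$. Jacobi's product formula for $\vartheta_2\vartheta_3\vartheta_4$ gives $e_1=6f_1$. Halphen's equations $(u_i+u_j)'=-8u_iu_j$ then give $e_2=-\frac32f_1'$ and $e_3=\frac1{16}f_1''$. From the potential we read off
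\[
\xi\bullet\xi=\tfrac18P+e_1\xi-\tfrac12e_2\one,\qquad\xi\bullet P=-4e_2\xi+8e_3\one.
\]
So $\one,\xi,P$ span the algebra $H_0=K[\xi]/(\chi)$. The functional $\eta(\one,\cdot)$ takes the values $0,0,\frac18$ on $\one,\xi,\xi\bullet\xi$. Hence its value on the idempotent $\epsilon_j$ belonging to $u_j$ is $1/(8\prod_{i\ne j}(u_j-u_i))$.

The elements $g_i=\one_i/(2f_0)$ satisfy $g_i\bullet g_j=g_k$ for $\{i,j,k\}=\{2,3,4\}$. They therefore generate the group algebra of $(\ZZ/2)^2$, whose unit is $g_i\bullet g_i\in H_0$. On this algebra $\xi$ acts by $\frac23f_2=2q^2+\dots$, which must be the root $u_4$. So the unit is $\epsilon_4$. It splits into the idempotents $\epsilon_\delta=\frac14(\epsilon_4+\sum\delta_ig_i)$, with $\eta(\one,\epsilon_\delta)=1/(32f_0^2)$. Thus the weights are as stated, and $\iota$ is the identity of $H$ written in the basis of idempotents.

It remains to check \eqref{e:R}. It holds for $\one_2,\one_3,\one_4$, since $\mu$ vanishes on them. The series $\br\varphi_j$ is the normalized expansion of $\int\varphi e^{-x/z}dx/\sqrt\chi$ at $u_j$. Consequently, for $\varphi$ independent of $z$,
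\[
\br{x\varphi}_j=(z^2\partial_z+u_j+\tfrac z2)\br\varphi_j,\qquad\br{\chi-\tfrac z2\partial_x\chi}_j=0.
\]
We have $A_j(\xi)=\br x_j$ and $A_j(\xi\bullet\xi)=\br{x^2-zx/2}_j$, so the first identity gives \eqref{e:R} for $\one$ and $\xi$. For $\alpha=\xi\bullet\xi$ we have $\mu\alpha=\frac12(\alpha-e_1\xi+e_2\one)$. The two sides of \eqref{e:R} are then
\[
\br{e_1x^2-e_2x+e_3-\tfrac z2e_1x}_j\quad\text{and}\quad\br{x^3-\tfrac z2(3x^2-e_1x+e_2)}_j,
\]
and they agree by the second identity. Now apply Lemma~\ref{l:top}.
\end{proof}

\section{$r$-spin theory for large $r$}\label{s:spin}

\subsection{Graph sums}
We use Givental's action in the form of \cite{Ey,DOSS}. Let $x$ be a holomorphic function on an open set $U\subset\CC$ with finitely many critical points, all non-degenerate. Let $\theta$ be a nowhere vanishing holomorphic $1$-form on $U$. Let $B$ be a symmetric bidifferential on $U\times U$ that differs from $B_0=dy\,dy'/(y-y')^2$ by a holomorphic one. Near a critical point $s$ write $x=x(s)+\zeta^2/2$ and put
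\[
\ell_s\Big(\sum\alpha_k\zeta^kd\zeta;z\Big)=\sum(2k-1)!!\,\alpha_{2k}z^k,\qquad\ell_s(\theta;z)=\exp\Big(-\sum_{k\ge0}c_{s,k}z^k\Big).
\]
For holomorphic $1$-forms $\alpha_i$, define $\cG_{g,n}[x,\theta,B](\alpha_1,\dots,\alpha_n)$ as the sum over stable graphs with vertices coloured by critical points, with the following factors:
\begin{itemize}
\item $\exp(\sum_{k\ge0}c_{s,k}\kappa_k)$ at a vertex of colour $s$;
\item $\ell_s(\alpha_i;\psi_i)$ at the $i$-th leg;
\item $(\ell_s\otimes\ell_{s'})(B;\psi,\psi')$ at an edge, where for $s=s'$ one first subtracts $d\zeta\,d\zeta'/(\zeta-\zeta')^2$.
\end{itemize}
This class does not depend on the coordinate on $U$. It has three further properties.
\begin{itemize}
\item[(G1)] Replacing $x$ by $Cx$ multiplies the part of degree $d$ by $C^{g-1-d}$.
\item[(G2)] For holomorphic $\beta$, the class $\cG[x,\theta,B+\beta]$ is the sum over stable graphs with $\cG[x,\theta,B]$ at the vertices and $\beta$ at the edges.
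\item[(G3)] The coefficient of $\sigma^k$ in $\cG_{g,n}[x,\theta-\sigma\alpha,B](\alpha_1,\dots,\alpha_n)$ is
\[
\frac1{k!}\pi_*\big(\psi_{n+1}\cdots\psi_{n+k}\,\cG_{g,n+k}[x,\theta,B](\alpha_1,\dots,\alpha_n,\alpha,\dots,\alpha)\big).
\]
\end{itemize}
Property (G1) follows by rescaling $\zeta$, and (G2) by expanding the product over the edges. Property (G3) is the composition rule for translations \cite[Section~2]{PPZ1}, applied at each vertex. A vertex that becomes unstable under $\pi$ contributes zero, since it carries more $\psi$-classes than its dimension.

\subsection{Witten's class}
In the rest of the paper $x'$ means $dx/dy$. Let $x$ be a polynomial such that $x'$ is monic of degree $N$ with simple roots. Put $r=N+1$ and
\[
\Omega^x_{g,n}(\varphi_1,\dots,\varphi_n)=\cG_{g,n}[x,dy,B_0](\varphi_1dy,\dots,\varphi_ndy).
\]
Integration by parts shows that an insertion $x'\varphi$ may be replaced by $\psi\varphi'$. We write this as $x'\varphi\sim\psi\varphi'$.

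We use the following known description; see \cite{PPZ1}, \cite[Theorem~7.1]{DNOPS} and \cite{CCGG}. On polynomials of degree less than $N$, the classes $\Omega^x$ form the CohFT $R\cdot\omega$ with $\Delta_s=x''(s)$ and $R^{-1}\varphi=\sum_sL_s(\varphi;z)\epsilon_s$. This CohFT is the shift of Witten's class, normalized as in \eqref{e:W} below, to the point $x$ of the Frobenius manifold $A_N$. In particular $\Omega^x$ is polynomial in the coefficients of $x$, so it is defined even when $x'$ has multiple roots. For $x'=y^N$ we denote it by $\Omega^N$. Then
\begin{equation}\label{e:W}
\Omega^N_{g,n}(y^{k_1},\dots,y^{k_n})=(-r)^d\,W^r_{g,n}(k_1,\dots,k_n),\qquad d=\frac{(r-2)(g-1)+\sum k_i}r,
\end{equation}
and this class has degree $d$. The normalization is fixed by the insertions $(1,1,r-2,r-2)$ in genus zero, where $\Omega^N$ integrates to $-1$ and $W^r$ to $1/r$.

By Weierstrass division and the rule $x'\varphi\sim\psi\varphi'$, we may insert functions that are holomorphic near the zeros of $x'$. The result depends holomorphically on all the data. The formula for $d$ remains valid for all $k_i\ge0$. More generally, let each $\varphi_i$ be a homogeneous polynomial in $y$ and the roots of $x'$. Rescaling $y$ shows that $[\Omega^x_{g,n}(\varphi_1,\dots,\varphi_n)]_d$ is homogeneous in the roots, of degree
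\begin{equation}\label{e:hom}
(r-2)(g-1)+\sum\deg\varphi_i-rd.
\end{equation}

For $x'=y^N-\lambda$ the pairing is $\eta(y^k,y^l)=\delta_{k+l,N-1}$. By \eqref{e:one} we have $\Omega^x=R_\lambda\cdot\omega_\lambda$, where
\begin{equation}\label{e:Rl}
\Delta_s=\frac{N\lambda}s,\qquad R_\lambda^{-1}(z)\,y^k=\sum_{s^N=\lambda}\ \sum_{m\ge0}s^kp_m(N+1,k+1)\Big(\frac z{N\lambda s}\Big)^m\epsilon_s.
\end{equation}
The same series gives the leg factor for $k\ge N$.

\subsection{Polynomiality}
Let $\Gamma$ be a connected graph with oriented edges and boundary map $\partial$. Let $\nu$ be an integer function on the vertices with sum zero. A \emph{weighting} is a function $w$ from the edges to $\{0,\dots,N-1\}$ with $\partial w\equiv\nu\pmod N$. There are $N^{h^1(\Gamma)}$ weightings.

\begin{lemma}\label{l:av}
The average over all weightings of a polynomial in $w$ is a polynomial in $N$ for $N>C(1+\|\nu\|)$, where $C$ depends only on $\Gamma$.
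\end{lemma}

\begin{proof}
For sufficiently large $N$ this is proved in \cite[Appendix~A]{JPPZ}. So it is enough to show that the sum over all weightings is polynomial in the stated range. This sum runs over the non-negative integer solutions of
\[
\partial w=\nu+N\nu',\qquad w_e+w'_e=N-1,
\]
with $\nu'$ in a finite set depending only on $\Gamma$. The system is totally unimodular. The polynomials $\prod_e\binom{w_e+j_e}{j_e}$ form a basis, and inserting one of them amounts to repeating columns of the system. By \cite{St}, the number of solutions is a polynomial in the right-hand side on each face of a central hyperplane arrangement that depends only on $\Gamma$. For $N>C(1+\|\nu\|)$ the right-hand side stays in one face.
\end{proof}

Fix integers $k_1,\dots,k_m\ge0$ and $l_1,\dots,l_n\in\ZZ$. We call the class
\begin{equation}\label{e:bal}
\Omega^N_{g,m+n}(y^{k_1},\dots,y^{k_m},y^{N-1+l_1},\dots,y^{N-1+l_n})
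\end{equation}
\emph{balanced} if $\sum k_i+\sum l_j=2g-2+2n$. Its degree is then $g-1+n$. We call the last $n$ insertions \emph{large}. The next lemma is proved by the method of \cite{PPZ2}, where polynomiality is shown for $n=0$.

\begin{lemma}\label{l:poly}
For large $N$, a balanced class with $n$ large insertions is $N^{1-n}$ times a polynomial in $N$.
\end{lemma}

\begin{proof}
By \eqref{e:hom}, the class \eqref{e:bal} is the part of degree $d=g-1+n$ of the graph sum $R_1\cdot\omega_1$ of \eqref{e:Rl}. Write $\eta^{-1}=\sum_{w=0}^{N-1}y^w\otimes y^{N-1-w}$. At an edge with colours $s,s'$ the coefficient of $\psi^i\psi'^j$ is
\begin{equation}\label{e:edge}
-\sum_{w=0}^{N-1}\ \sum_{\substack{u+u'=i+j+1\\ 0\le u'\le j}}(-1)^{j-u'}\,\frac{p_u(r,w+1)\,p_{u'}(r,N-w)}{N^{i+j+1}}\;s^{w-u}s'^{-1-w-u'}.
\end{equation}
At legs, edges and $\kappa$-classes alike, each unit of degree brings one factor $1/N$, and the remaining coefficients are polynomials in $N$ and $w$. The sum over the colours of a vertex of genus $g_v$ gives $N^{g_v}$ if the total exponent of $s$ is divisible by $N$, and zero otherwise.

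These divisibility conditions have the form $\partial w\equiv\nu$. Up to sign, $\nu_v$ is the sum of the $k_i$ and $l_j$ at $v$, plus an integer bounded in terms of $g,m,n$. The sum of all the exponents is
\[
-(g-1)+\sum k_i+\sum(l_j-1)-d=0,
\]
so $\sum\nu_v=0$. The total power of $N$ is $\sum g_v-d=1-n-h^1(\Gamma)$. Hence \eqref{e:bal} is $N^{1-n}$ times a finite sum of fixed tautological classes, each multiplied by the average of a polynomial in $w$ and $N$. Now apply Lemma~\ref{l:av}.
\end{proof}

Thus a balanced class without large insertions vanishes at $N=0$. A balanced class with one large insertion has a value there, and we define
\begin{equation}\label{e:D}
\sfD_g(a_1,\dots,a_m)=\sum_{\sum k_i=2g}\Omega^N_{g,m+1}(y^{k_1},\dots,y^{k_m},y^{N-1})\big|_{N=0}\ \prod_i\frac{a_i^{k_i}}{k_i!}.
\end{equation}

\subsection{Splitting the critical point}
For $n\ge2$, Lemma~\ref{l:poly} allows a pole at $N=0$. We get around it by giving each large insertion its own critical point.

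Let $s_1,\dots,s_J$ be distinct points of a disc and put $x'=\prod_j(y-s_j)^N$. Let $\beta(y,y')$ be holomorphic and symmetric. Denote by $\Omega^{x,\beta}$ the sum over stable graphs with $\Omega^x$ at the vertices and $\beta$ at the edges. Let $\varphi_1,\dots,\varphi_m$ be holomorphic. Let $v_1,\dots,v_n$ be holomorphic except for simple poles at the $s_j$, and assume that at each $s_j$ at most one of the $v_i$ has a pole. None of $\beta,\varphi_i,v_i$ depends on $N$. Put
\[
F_N=\big[\Omega^{x,\beta}_{g,m+n}(\varphi_1,\dots,\varphi_m,x'v_1,\dots,x'v_n)\big]_{g-1+n}.
\]
Let $\cO$ be the ring of rational functions of $N$ that are regular at $N=0$.

\begin{proposition}\label{p:split}
For $N$ larger than a bound depending only on $g,m,n$, we have a finite sum $F_N=\sum_i\rho_i(N)f_i$. Here $\rho_i\in\cO$, and the $f_i$ are cohomology-valued polynomials, independent of $N$, in the $1/(s_j-s_k)$ and the Laurent coefficients of $\beta,\varphi_i,v_i$ at the points $s_j$.

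The value $F_0:=\sum\rho_i(0)f_i$ is a sum over stable graphs whose vertices have pairwise distinct colours in $\{1,\dots,J\}$. A vertex of colour $j$ must carry the leg of a function $v_i$ with a pole at $s_j$, called its distinguished leg. The factors are as follows.
\begin{itemize}
\item Legs that are not distinguished carry $\varphi_i$ or $\psi v_i'$.
\item Loops carry $\beta(y,y')$. All other edges carry $(y-y')^{-2}+\beta(y,y')$.
\item A vertex of genus $g'$ and colour $j$ contributes $\Res_{s_j}v_i$ times the operator $\sfD_{g'}(\partial_{y_1},\partial_{y_2},\dots)$. The operator acts on the variables of the half-edges other than the distinguished leg, which are then set equal to $s_j$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Local coordinates.} Near $s_j$ put $h=y-s_j$. Then $x'=C_jh^Ne^{Nu_j(h)}$, where $C_j$ is a non-zero constant and $u_j=\sum_{k\ne j}\log(1+h/(s_j-s_k))$. With $r=N+1$, define a coordinate $t$ by $x-x(s_j)=C_jt^r/r$. Explicitly,
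\[
t=h\Big(1+\sum_{k\ge1}\frac r{r+k}\,h^k\,[h^k]e^{Nu_j(h)}\Big)^{1/r}.
\]
The Taylor coefficients of $t(h)$ and of its inverse are polynomials in the $1/(s_j-s_k)$ over $\cO$. At $N=0$ we have $t=h$.

Let $U$ be a union of small disjoint discs around the $s_j$. Let $B^t$ equal $dt\,dt'/(t-t')^2$ on each disc and $0$ between different discs. Put $B=B_0+\beta\,dy\,dy'$ and $\alpha=dt-dy$.

\emph{A graph sum.} We claim that $\Omega^{x,\beta}$ is the following sum over stable graphs coloured by $\{1,\dots,J\}$. A vertex of genus $g_v$ and colour $j$ carries $\Omega^N$ in the variable $t$, with its part of degree $d_v$ multiplied by $C_j^{g_v-1-d_v}$. The edges carry $(B-B^t)/dt\,dt'$. The legs carry $\varphi_i\,dy/dt$ and $x'v_i\,dy/dt=C_jt^Nv_i$. Finally, there are forgotten legs $\psi\,\alpha/dt$, as in (G3).

To prove this, replace $x$ by $x-\varepsilon y$ and keep the insertions fixed. By versality of the unfolding of $A_N$, the coordinate $t$ deforms holomorphically in $\varepsilon$ so that $(x-\varepsilon y)/C_j$ is a polynomial in $t$ with leading term $t^r/r$. Deform $B^t$ and $\alpha$ accordingly. After shrinking $U$, the class $\cG[x-\varepsilon y,dt-\sigma\alpha,B]$ is holomorphic for $|\sigma|<2$ and small $\varepsilon\ne0$. At $\sigma=1$ it is $\Omega^{x-\varepsilon y,\beta}$, by (G2).

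By (G1)--(G3), each Taylor coefficient in $\sigma$ is a finite graph sum with shifted Witten classes at the vertices. So it is holomorphic at $\varepsilon=0$. The Laurent expansion in $\varepsilon$ therefore has no negative powers. We may put $\varepsilon=0$ term by term, and then $\sigma=1$. This proves the claim.

\emph{Degrees.} Expand all insertions in powers of $t$. A leg $x'v_i$ gives large insertions $t^{N-1+l}$ with $l\ge0$. The other half-edges give $t^k$ with $k\ge0$, and $k\ge1$ at the forgotten legs. By \eqref{e:W}, a vertex with $n_v$ large insertions has degree
\[
d_v=g_v-1+n_v+\frac{\sum k+\sum l-(2g_v-2+2n_v)}r.
\]
This is an integer whenever the vertex contributes. So $d_v\ge g_v-1+n_v$ once $r>2g-2+2n$. The total degree is $\sum d_v$ plus the number of edges, and it equals $g-1+n$ exactly when all vertices are balanced. Hence $F_N$ is a sum over a finite set of terms that does not depend on $N$. In each term the powers of $C_j$ cancel.

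\emph{Dependence on $N$.} Use $t^{N-1+l}\sim(l-1)\psi\,t^{l-2}$ for $l\ge1$. This keeps the vertices balanced. By the assumption on the poles, it leaves at most one large insertion at each vertex, namely $t^{N-1}$ with coefficient $\Res_{s_j}v_i$. By Lemma~\ref{l:poly} every vertex is now polynomial in $N$. This gives the first assertion.

At $N=0$ the vertices without a large insertion vanish. So each vertex has a distinguished leg, and no two vertices have the same colour. Moreover $t=h$ and $\alpha=0$ at $N=0$, so there are no forgotten legs. The remaining factors are those listed.
\end{proof}

\section{Witten's class at $r=1$}\label{s:DR}

Let $A=(A_1,\dots,A_n)$ be integers with sum zero. By \cite{JPPZ}, the double ramification cycle $\DR_g(A)$ is the constant term in $N$ of the part of degree $g$ of
\begin{equation}\label{e:Pix}
\sum_\Gamma\frac{N^{-h^1(\Gamma)}}{|\Aut\Gamma|}\sum_w\xi_{\Gamma*}\Big(\prod_ie^{A_i^2\psi_i/2}\prod_e\frac{1-e^{w_e(w_e-N)(\psi+\psi')/2}}{\psi+\psi'}\Big).
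\end{equation}
Here $w$ runs over the weightings for which $\nu_v$ is, up to sign, the sum of the $A_i$ at $v$. By a theorem of Pixton and Zagier, $\DR_g(A)$ is a polynomial in $A$ of degree at most $2g$; see \cite{Sp}. Let $\DR_g^{top}$ be its homogeneous part of degree $2g$.

\begin{theorem}\label{t:DR}
We have $\sfD_g(a_1,\dots,a_m)=\DR_g^{top}(a_1,\dots,a_m,-\sum a_i)$.
\end{theorem}

By \eqref{e:W}, this is the identity stated in the introduction. For $m=0$ both sides vanish, so let $m\ge1$. For $k\in\ZZ_{\ge0}^m$ with $l:=2g-\sum k_i\le0$ put
\[
\Xi(k)=\Omega^N_{g,m+1}(y^{k_1},\dots,y^{k_m},y^{N-1+l})\big|_{N=0}.
\]
We compute this class in two ways.

\begin{lemma}\label{l:loc}
We have $\Xi(k)=\sfD_g(\partial_{y_1},\dots,\partial_{y_m})\prod y_i^{k_i}\big|_{y_1=\dots=y_m=1}$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{p:split} with $J=1-l$, $\beta=0$, $\varphi_i=y^{k_i}$, $n=1$ and $v=1/\prod_j(y-s_j)$. The class $F_N$ is a polynomial in the $s_j$. By \eqref{e:hom} with $r=JN+1$, it is homogeneous of degree zero. So it equals its value at $s=0$, which is
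\[
\Omega^{JN}_{g,m+1}(y^{k_1},\dots,y^{k_m},y^{JN-1+l}).
\]
Hence $F_0=\Xi(k)$.

On the other hand, only the graph with one vertex and no loops contributes to $F_0$. Since $\sfD_g$ is homogeneous of degree $2g$, we get the stated class multiplied by $\sum_js_j^{J-1}\Res_{s_j}v=1$.
\end{proof}

\begin{lemma}\label{l:asy}
For fixed positive integers $a_i$ and integers $T\to\infty$, we have
\[
\Xi(Ta)=\DR_g\Big(Ta,-T\sum a_i\Big)+O(T^{2g-1}).
\]
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{l:poly}, the class $\Xi(k)$ is the constant term of a finite sum of averages of polynomials in $w,k,l,N$. By Lemma~\ref{l:av}, we may change these polynomials by multiples of $N$ without changing the constant term.

First put $N=0$ in the polynomials. They then have degree at most $2g$ in $w,k,l$, since $p_u(1,\alpha)=\alpha^{2u}/(2^uu!)+\cdots$. In degree $2g$ there are no $\kappa$-classes, the legs contribute $e^{k_i^2\psi/2}$ and $e^{l^2\psi/2}$, and \eqref{e:edge} contributes $(1-e^{w^2(\psi+\psi')/2})/(\psi+\psi')$. In this top part replace each $w_e^2$ by $w_e(w_e-N)$. For $k=Ta$, call the resulting sum of averages $\Psi_T(N)$. Its constant term is $\Xi(Ta)$.

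Let $\Psi^{\DR}_T(N)$ be the part of degree $g$ of \eqref{e:Pix} for $A=(Ta,-T\sum a_i)$. By Lemma~\ref{l:av} there is an integer $C$, independent of $T$, such that $\Psi_T$ and $\Psi^{\DR}_T$ are polynomial for $N\ge CT$. They grow at most like $N^{2g}$, so their degrees are at most $2g$.

Let $CT\le N\le(C+2g)T$. The terms of $\Psi_T$ outside the top part are $O(T^{2g-1})$. In corresponding top terms of $\Psi_T$ and $\Psi_T^{\DR}$, the functions $\nu$ differ by an amount bounded independently of $T$. So their weightings are matched by a bounded translation modulo $N$. Such a translation changes $w_e(w_e-N)$ by $O(N)$, even when $w_e$ passes between $N-1$ and $0$. Also $l^2=(T\sum a_i)^2+O(T)$. Hence
\[
\Psi_T(N)-\Psi_T^{\DR}(N)=O(T^{2g-1})
\]
in this range. By Lagrange interpolation, the value at $N=0$ is a linear combination of the values at $N=CT,(C+1)T,\dots,(C+2g)T$, with coefficients independent of $T$. The lemma follows.
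\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:DR}]
By Lemma~\ref{l:loc}, the limit of $T^{-2g}\Xi(Ta)$ is $\sfD_g(a)$. By Lemma~\ref{l:asy}, it is $\DR_g^{top}(a,-\sum a_i)$. The two polynomials agree at all positive integer vectors, so they are equal.
\end{proof}

\section{The $R$-matrix of the elliptic curve}\label{s:E}

Let $G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sigma_{k-1}(n)q^n$ be the Eisenstein series of even weight $k\ge2$, where $B_k$ is the Bernoulli number, and put $G_k=0$ for odd $k$. On polynomials of degree less than $N$ define the operator
\[
\sfb(y^{N-1-l})=\sum_{k=0}^{N-1}b_{kl}\,y^k,\qquad b_{kl}=(-1)^l\,\frac{2\,G_{k+l+2}}{k!\,l!}.
\]
It is self-adjoint, because $b_{kl}=b_{lk}$. Therefore
\[
R_{N,\lambda}(z):=e^{z\sfb}R_\lambda(z)
\]
lies in Givental's group. Here $R_\lambda$ and $\omega_\lambda$ are given by \eqref{e:Rl}.

\begin{theorem}\label{t:E}
Let $2g-2+n+m>0$. For large $N$ the class
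\[
\Pi(N)=\lim_{\lambda\to0}\Big[(R_{N,\lambda}\cdot\omega_\lambda)_{g,n+m}\big((y^{N-1})^{\otimes n}\otimes\one^{\otimes m}\big)\Big]_{g-1+n}
\]
is a polynomial in $N$, and
\[
\Lambda^\cE_{g,n+m}(P^{\otimes n}\otimes\one^{\otimes m})=\Pi(0).
\]
\end{theorem}

\begin{remark}
The theorem also determines the odd insertions. By monodromy, $\Lambda^\cE$ is invariant under the action of $\mathrm{SL}_2$ on $H^1(\cE)$. So it is determined by its values on invariant tensors. These are spanned by products of copies of the bivector $\eta^{-1}-\one\otimes P-P\otimes\one$. An insertion of $\eta^{-1}$ is obtained by pulling back the formula of the next genus under the gluing map.
\end{remark}

\begin{remark}
The entry $b_{00}=2G_2$ alone is the $R$-matrix by which Oberdieck and Pixton \cite{OP} express their holomorphic anomaly equation. Theorem~\ref{t:E} shows that all the Eisenstein series enter in this way once the state space is enlarged to that of $r$-spin theory.
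\end{remark}

\subsection{The degeneration formula}
Fix $q$ with $0<|q|<1$. Put
\[
b(y)=\sum_{k\ge0}2G_{k+2}\frac{y^k}{k!},\qquad\hat\wp(y)=\frac1{y^2}+b(y),\qquad\hat\zeta(y)=\frac1y-\int_0^yb.
\]
Then $b(y-y')=\sum b_{kl}y^ky'^l$. Up to an additive constant, $\hat\wp$ is the Weierstrass function with periods $2\pi i$ and $\log q$. Its Fourier expansion is
\begin{equation}\label{e:Four}
\hat\wp(y)=\sum_{w\ne0}\frac{w\,e^{wy}}{1-q^w},\qquad|q|<|e^y|<1.
\end{equation}

We need three results of \cite[Corollary~1, Section~1 and Appendix~A]{OP}. Let $n\ge1$ and $2g-2+n>0$. Let $\Gamma$ run over the stable graphs of genus $g$ with vertices $1,\dots,n$, where the $j$-th leg is attached to the $j$-th vertex. Let $w$ assign non-zero integers to the halves of the edges, with sum zero on each edge and at each vertex. Write $w|_j$ for the values at the vertex $j$. For an edge that is not a loop, let $w_e$ be the value on the half at the smaller vertex.
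\begin{itemize}
\item[(OP1)] The class $\Lambda^\cE_{g,n}(P^{\otimes n})$ equals
\[
\sum_{\Gamma,w}\frac1{|\Aut\Gamma|}\prod_{\text{loops}}\frac{|w_e|q^{|w_e|}}{1-q^{|w_e|}}\prod_{\text{other edges}}\frac{w_e}{1-q^{w_e}}\ \xi_{\Gamma*}\prod_j\DR_{g_j}(w|_j,0).
\]
\item[(OP2)] For a connected graph without loops and integers $k_e\ge0$, the series $\sum_w\prod_ew_e^{k_e+1}/(1-q^{w_e})$ is a sum of quasi-modular forms of weights at most $\sum_e(k_e+2)$.
\item[(OP3)] The class $\Lambda^\cE_{g,n}(P^{\otimes n})$ is quasi-modular of pure weight $2g-2+2n$.
\end{itemize}

\subsection{Proof of Theorem~\ref{t:E}}
Since $R_\lambda\cdot\omega_\lambda$ tends to $\Omega^N$, the limit in the theorem is computed by $e^{z\sfb}\cdot\Omega^N$.

On both sides the insertion of $\one$ is a pull-back. If $(g,n)$ is unstable, it is therefore enough to look at $\M03$ and $\M11$. There the only non-zero values are $\eta(\one,y^{N-1})=1$ and $\omega_{1,1}(\one)=N$, which agree at $N=0$ with $\eta(\one,P)=1$ and $\chi(\cE)=0$. So we may assume $m=0$.

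\emph{Step 1: reduction to a graph sum.} Give $G_k$ the weight $k$. By \eqref{e:W}, each factor $zb_{kl}$ raises the degree by $(k+l+2)/r$, wherever it is inserted. So the terms of weight $k$ have degree $((r-2)(g-1+n)+k)/r$. Hence $\Pi(N)$ consists exactly of the terms of weight $2g-2+2n$.

The entries of $\sfb^2$ and of $\sfb(\one)$ have weight greater than $N$, so they do not contribute for large $N$. The edges therefore carry $b(y-y')$, and the legs carry $y^{N-1}-\psi\,b(y)\sim y^N\hat\zeta(y)$. With $x'=y^N$ and $\beta=b(y-y')$ this gives
\begin{equation}\label{e:Pi}
\Pi(N)=\big[\Omega^{x,\beta}_{g,n}(x'\hat\zeta,\dots,x'\hat\zeta)\big]_{g-1+n}.
\end{equation}
For large $N$ all vertices are balanced, because their degrees must be integers. By Lemma~\ref{l:poly}, $\Pi(N)$ is a Laurent polynomial in $N$. Its coefficients are quasi-modular of pure weight $2g-2+2n$.

If $n=0$, the same lemma shows that $\Pi$ is a polynomial with $\Pi(0)=0$. Also $\Lambda^\cE_{g,0}=0$, because $\cE$ acts on the stable maps by translations. From now on $n\ge1$.

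\emph{Step 2: there is no pole at $N=0$.} For $s$ in a small polydisc around $0\in\CC^n$ put $x'=\prod_{j=1}^n(y-s_j)^N$ and
\[
F_N(s)=\big[\Omega^{x,\beta}_{g,n}\big(x'\hat\zeta(y-s_1),\dots,x'\hat\zeta(y-s_n)\big)\big]_{g-1+n}.
\]
This function is holomorphic on the whole polydisc, and $F_N(0)=\Pi(nN)$ by \eqref{e:Pi}. Away from the diagonals, Proposition~\ref{p:split} gives $F_N(s)=\sum\rho_i(N)f_i(s)$. We may take the $\rho_i\in\cO$ linearly independent.

Each $f_i$ is then a linear combination of finitely many $F_N$ with $N$ large, so it extends holomorphically to the polydisc. Therefore $\Pi(nN)=\sum\rho_i(N)f_i(0)$. It follows that $\Pi$ is a polynomial and that $\Pi(0)=F_0(0)$.

\emph{Step 3: the function $F_0$ is constant.} In the graph sum of Proposition~\ref{p:split}, the distinguished leg of a vertex of colour $j$ is the $j$-th leg. If the colour $i$ is not used, the $i$-th leg carries $-\psi\hat\wp(y-s_i)$. Loops carry $b(y-y')$ and the other edges carry $\hat\wp(y-y')$. Thus $F_0$ is a polynomial in the $G_k$ and in the derivatives of the functions $\hat\wp(s_i-s_j)$.

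So $F_0$ is a meromorphic function on the torus $(\CC/(2\pi i\ZZ+\ZZ\log q))^n$, with poles at most along the divisors $s_i=s_j$. These divisors are irreducible and pass through the origin, where $F_0$ is holomorphic by Step~2. Hence $F_0$ has no poles, and it is the constant $\Pi(0)$.

\emph{Step 4: the constant Fourier coefficient.} Expand $F_0$ by \eqref{e:Four} in the region where $|q|<|e^{s_i-s_j}|<1$ for all $i<j$, and take the constant term. If the colour $i$ is not used, then $s_i$ occurs in a single factor, which has no constant term. Such graphs drop out, and we are left with the graphs of (OP1).

An edge that is not a loop contributes $w_e/(1-q^{w_e})$. The derivatives at its two halves become $w_e$ and $-w_e$. Taking the constant term forces the sum of these values to vanish at each vertex.

At a loop the two derivatives are again opposite, and we denote them by $\pm w_e$. Applied to $b(y-y')$ at $y=y'$, the monomial $w_e^k$ gives $2G_{k+2}$. In (OP1) the same monomial gives
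\[
\sum_{w\ne0}w^k\frac{|w|q^{|w|}}{1-q^{|w|}},
\]
which is $2G_{k+2}$ minus its constant term. By Theorem~\ref{t:DR}, the vertex $j$ contributes $\DR^{top}_{g_j}(w|_j,0)$.

Thus $\Pi(0)$ is obtained from (OP1) by keeping only the top-degree parts of the cycles $\DR_{g_j}$ and restoring the constant terms at the loops. A graph in (OP1) has $g-1+n-\sum g_j$ edges. By (OP2), a term of total degree $k$ in $w$ therefore has weight at most
\[
k+2\Big(g-1+n-\sum g_j\Big),
\]
and it has smaller weight if some loop contributes a constant. The top-degree parts have $k=\sum2g_j$, and all other terms have smaller $k$. Hence $\Lambda^\cE_{g,n}(P^{\otimes n})-\Pi(0)$ is a sum of quasi-modular forms of weights less than $2g-2+2n$. By (OP3) and Step~1 it has pure weight $2g-2+2n$. So it vanishes.\qed

\appendix
\section{Examples in genus one}\label{s:app}

The following computations are not used in the proofs. They test the normalizations.

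For $\PP^1_{4,4,2}$ we have $F=1+12Q^4+420Q^8+\dots$ and $q^4=Q^4+40Q^8+\cdots$. Theorem~\ref{t:three} gives
\[
\int_{\M11}\Lambda_{1,1}(P)=\frac{(3\varrho-1)F^2}{24}-\frac{(1-\varrho)F\,Q\partial_QF}8=-\frac1{24}+q^4+3q^8+\cdots,
\]
which agrees to this order with the known value $G_2(q^4)$.

The topological recursion relation in genus one gives
\[
\int_{\M12}\psi_1W^r_{1,2}(2,r-2)=\frac{r-3}{24r}.
\]
Hence $\int\psi_1\sfD_1(a)=a^2/24$. This is the top-degree part of $\int\psi_1\DR_1(a,-a)=(a^2-1)/24$.

For $\Lambda^\cE_{1,2}(P,P)$, four kinds of terms in Theorem~\ref{t:E} survive at $N=0$. The smooth graph with one leg $-\psi b(y)$ gives $-G_4/6$. The graph with one loop gives $G_4$ when both legs are $y^{N-1}$, and $-4G_2^2$ when one leg is $-\psi b(y)$. Two vertices joined by two edges give $2G_2^2$. The sum is $\frac56G_4-2G_2^2=q\partial_qG_2$, as the divisor equation requires.

\end{document}
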